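# The wired arboreal gas on trees, by gambler's ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Easo's theorem on the wired arboreal gas on the $k$-regular tree. The theorem says that the limit exists along every exhaustion, is Bernoulli percolation up to the critical point, and above it is critical percolation together with random rays. We show that on any finite wired tree the arboreal gas can be sampled exactly from random walks whose transition probabilities do not depend on the volume. Convergence follows by letting the walks run on, and the limit is identified by gambler's ruin. The same argument constructs the limit on every locally finite tree.

## 1. Introduction

The *arboreal gas* $\mathbb A^G_\beta$ on a finite multigraph $G$, with parameter $\beta>0$, gives each forest (acyclic edge set) $F$ probability proportional to $\beta^{|F|}$. Put $p=\beta/(1+\beta)$, and write $\mathbb P_p$ for Bernoulli bond percolation.

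Let $T$ be an infinite, locally finite tree hanging from a root $o$, so that "downward" means away from $o$. A vertex $v\ne o$ has a parent $v^-$ and a parent edge $e_v$. Write $T_v$ for the set consisting of $v$ and its descendants.

For a finite connected vertex set $V$, let $\partial V$ be the set of vertices outside $V$ with a neighbour in $V$. The wired graph $G_V$ consists of the edges of $T$ that meet $V$, with $\partial V$ merged into one vertex. We regard edge sets of $G_V$ as edge sets of $T$. An *exhaustion* is an increasing sequence of finite connected vertex sets $V_n$ that covers $T$.

**Theorem 1** (Easo [2, Theorem 1.1]). *Let $T$ be the $k$-regular tree with $k\ge3$, let $p_c=1/(k-1)$, and let $\beta>0$.*

1. *Along every exhaustion, $\mathbb A_\beta^{G_{V_n}}$ converges weakly. The limit $\mathbb W_\beta$ does not depend on the exhaustion and is invariant under all automorphisms of $T$.*

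2. *If $\beta\le 1/(k-2)$, equivalently $p\le p_c$, then $\mathbb W_\beta=\mathbb P_p$.*

3. *If $\beta\ge 1/(k-2)$, then $\mathbb W_\beta$ can be sampled as follows, all choices being independent. Sample $\omega_0$ from $\mathbb P_{p_c}$. Sample a vertex set $\eta$ that contains $o$ with probability $\theta_o$ and each other vertex with probability $\theta$, where*
$$\theta_o=\frac{\beta(k-2)k-k}{\beta(k-2)k-1},\qquad \theta=\frac{\beta(k-2)-1}{\beta(k-2)}.$$
*For each vertex $v$ choose a uniform child $s(v)$, and let $\gamma(v)$ be the edge set of the ray $v,s(v),s(s(v)),\dots$. Put $U=\{v\in\eta: v=o\text{ or }e_v\notin\omega_0\}$, and output*
$$\omega=\omega_0\cup\bigcup_{v\in U}\gamma(v).$$

### Previous proofs

Easo [2] analyses a nonlinear recursion for connection probabilities and derives a formula for limiting cylinder probabilities. A computation whose outcome he describes as miraculous then shows that finite clusters are critical. He finishes by ruling out two-ended clusters and exploring the configuration cluster by cluster.

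Independently, Ray and Xiao [8] obtained the corresponding description for the rooted $d$-ary tree exhausted by balls. They solve a recursion for partition functions. Following Häggström [3], they then encode the forest as a three-state tree-indexed Markov chain and take limits of its transition probabilities. They do not treat general exhaustions.

These are the two proofs known to me. Park's recent work [7] on the related random-cluster model with $0<q<1$ also proceeds by recursion and fixed-point analysis.

### What is new

The new ingredient is an exact random-walk sampler for the arboreal gas on every finite wired tree (Proposition 2). It replaces each stage of the earlier arguments.

| Stage | Easo | Ray–Xiao | This paper |
|---|---|---|---|
| Finite volume | recursion and cylinder formulas | recursion and hidden Markov chain | one last-exit decomposition |
| Convergence | fixed-point analysis | solving the recursion, for balls | using the same walks for every volume |
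| The limit | cluster laws, ends, exploration | limits of four transition formulas | gambler's ruin |

The proof of Theorem 1 occupies Sections 2–4 and uses only elementary facts about Markov chains. It also explains why critical percolation appears throughout the supercritical phase. The percolation parameter turns out to be $p$ times a ruin probability, and that probability is $\min(1,p_c/p)$.

Sections 2 and 3 do not use regularity. As a by-product, we obtain the wired limit and its threshold on every locally finite tree (Corollary 4).

The sampler is modelled on Wilson's algorithm [9] and its version rooted at infinity [1]. Identity (1) below is a tree case of the standard product formula for loop-erased random walk; see [5]. Häggström [4] described the case $\beta=\infty$ of Theorem 1, and the link between percolation and biased walks on trees is due to Lyons [6]. None of these results is assumed in the proof of Theorem 1.

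## 2. An exact sampler

In this section $V$ is finite, connected and contains $o$.

**Pieces.** A *piece at* $v\in V$ is one of the following edge sets:

- the empty set;
- the single edge $\{e_v\}$, if $v\ne o$;
- a downward path from $v$ to $\partial V$, called a *long* piece.

A piece of either of the first two kinds *occupies* just $v$. A long piece occupies all of its vertices that lie in $V$. A *tiling* is a family of pieces that occupies every vertex of $V$ exactly once.

**The sweep.** Fix a list of the vertices of $T$ in order of nondecreasing distance from $o$. Suppose we are given one piece $\pi_v$ at each $v\in V$. Go through $V$ in order, and keep $\pi_v$ unless $v$ is occupied by a piece already kept. The *output* is the union of the kept pieces.

Pieces considered before $v$ start outside $T_v$, and a downward path can enter $T_v$ only through $v$. Therefore:

$$\text{if $v$ is unoccupied when its turn comes, then so is all of $T_v$.}\tag{$*$}$$

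In particular, the kept pieces form a tiling.

**The walk.** Give the root an auxiliary parent $o^-\notin T$, and put $a_u=1/(1+\beta\deg u)$, where degrees are taken in $T$. From $u\in T$, the walk

- *crosses* each edge of $T$ at $u$ with probability $\beta a_u$;
- *jumps* to $u^-$ with the remaining probability $a_u$.

Crossing $e_u$ upward and jumping from $u$ lead to the same vertex, but we record them as different steps.

For each vertex $v$, let $X^v$ be an independent walk started at $v$ and stopped if it reaches $v^-$. From any vertex of $T_v$, a run of jumps leads to $v^-$. So almost surely $X^v$ visits each vertex of $T_v$ only finitely often, and in particular it leaves $V\cap T_v$. Its first exit defines a piece at $v$:

$$
\pi_v^V=\begin{cases}
\varnothing & \text{if it exits by jumping to } v^-,\\
\{e_v\} & \text{if it exits by crossing } e_v,\\
\text{the path from $v$ to $z$} & \text{if it exits to } z\in\partial V.
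\end{cases}
$$

Let $\mathcal F^V$ be the output of the sweep applied to these pieces.

**Proposition 2.** *$\mathcal F^V$ has law $\mathbb A_\beta^{G_V}$.*

*Proof.* We first check that taking the union is a bijection from tilings to forests of $G_V$.

Let $F$ be an edge set of $G_V$. From each $z\in\partial V$ with $e_z\in F$, climb towards $o$ along $F$ as far as possible, and call the resulting path a *stem*. A cycle of $G_V$ is a path joining two distinct vertices of $\partial V$. Hence $F$ is a forest if and only if its stems are vertex-disjoint. In that case take the stems, and at each remaining $v\in V$ take $\{e_v\}$ if $e_v\in F$ and $\varnothing$ otherwise. This is a tiling with union $F$.

Conversely, in any tiling, an edge $e_v$ with $v\in V$ can belong only to the piece that occupies $v$. So no long piece can be extended upward within the union, and the stems of the union are exactly the long pieces. The union is therefore a forest, and the tiling is the one just constructed from it.

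Next we find the law of one piece. Let $g_u$ be the expected number of visits of $X^u$ to $u$ before it leaves $V\cap T_u$. Equivalently, $g_u$ is the sum of the probabilities of all *loops at $u$*, meaning finite step sequences from $u$ to $u$ inside $V\cap T_u$, including the empty one.

Let $\tau$ be a piece at $v$ that occupies $v=u_1,\dots,u_m$, listed downward. Cut a trajectory producing $\tau$ at its last visits to $u_1,\dots,u_m$ before the exit. It decomposes uniquely into a loop at $u_1$, a prescribed step from $u_1$, a loop at $u_2$, a prescribed step from $u_2$, and so on. Every choice of loops is possible. The prescribed step from $u_i$ has probability $\beta a_{u_i}$ if it crosses an edge of $\tau$, and $a_{u_i}$ if it is a jump. Summing over the loops gives

$$\Pr(\pi_v^V=\tau)=\beta^{|\tau|}\prod_{u\text{ occupied by }\tau}a_ug_u. \tag{1}$$

Finally, let $F$ be a forest with tiling $(\tau_v)_{v\in S}$, where $\tau_v$ is a piece at $v$. By induction along the list, the sweep keeps exactly this tiling if and only if $\pi^V_v=\tau_v$ for all $v\in S$. These events are independent, and every vertex is occupied exactly once, so

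$$\Pr(\mathcal F^V=F)=\beta^{|F|}\prod_{u\in V}a_ug_u .$$

The product does not depend on $F$. ∎

## 3. Convergence

Pieces and the sweep also make sense for $V=T$, with long pieces now being infinite downward rays. Property $(*)$ still holds.

If $X^v$ reaches $v^-$, let $\pi_v$ be $\varnothing$ or $\{e_v\}$ as before. Otherwise put $u_1=v$, and let $u_{i+1}$ be the vertex to which $X^v$ steps after its last visit to $u_i$. Then $u_{i+1}$ is a child of $u_i$, and the walk stays in $T_{u_{i+1}}$ from that step on. In this case let $\pi_v$ be the ray $u_1,u_2,\dots$.

Let $\mathcal F$ be the output of the sweep applied to the independent pieces $(\pi_v)_{v\in T}$.

**Proposition 3.** *For every exhaustion, almost surely $\mathcal F^{V_n}\to\mathcal F$ edge by edge.*

*Proof.* Discard the finitely many $V_n$ that omit $o$, and fix $r\ge1$.

If $X^v$ reaches $v^-$, its trajectory is finite, so $\pi_v^{V_n}=\pi_v$ for large $n$. If it does not, then for large $n$ the set $V_n$ contains the trajectory up to its last visit to $u_r$. The walk then exits $V_n$ inside $T_{u_{r+1}}$, so $\pi_v^{V_n}$ and $\pi_v$ are long pieces with the same first $r$ edges.

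Within distance $r$ of $o$, the output of the sweep depends only on the pieces at the finitely many vertices within that distance, each truncated to its first $r$ edges. So $\mathcal F^{V_n}$ and $\mathcal F$ agree there for large $n$. ∎

**Proof of Theorem 1(1).** By Propositions 2 and 3, $\mathbb A_\beta^{G_{V_n}}$ converges weakly to the law $\mathbb W_\beta$ of $\mathcal F$, whose definition involves no exhaustion. Automorphisms map exhaustions to exhaustions, so they preserve $\mathbb W_\beta$. ∎

## 4. Identifying the limit

Now let $T$ be $k$-regular. For $v\ne o$, the depth of $X^v$ decreases or increases by one at each step, with odds $(1+\beta):(k-1)\beta$. By gambler's ruin, $X^v$ reaches $v^-$ with probability

$$h=\min\Big(1,\frac{1+\beta}{(k-1)\beta}\Big)=\min\Big(1,\frac{p_c}{p}\Big).$$

Given that it does, its final step is a crossing or a jump with odds $\beta:1$. Hence

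$$\Pr(\pi_v=\{e_v\})=ph=\min(p,p_c),\qquad \Pr(\pi_v\text{ is a ray})=1-h. \tag{2}$$

The walk $X^o$ leaves $o$ for the last time either by jumping, or by stepping to a child and never returning. At each visit to $o$, these alternatives have odds $1:k\beta(1-h)$. Hence

$$\Pr(\pi_o\text{ is a ray})=\frac{k\beta(1-h)}{1+k\beta(1-h)}. \tag{3}$$

By symmetry, given that $\pi_v$ is a ray, all its possible initial segments of a given length are equally likely. Its conditional law is therefore that of $\gamma(v)$. This also holds for $v=o$.

**Proof of Theorem 1(2).** Here $h=1$, so there are no rays and the sweep keeps every piece. By (2), the edges $e_v$ are present independently with probability $p$. ∎

**Proof of Theorem 1(3).** Here

$$1-h=\frac{\beta(k-2)-1}{\beta(k-1)}=(1-p_c)\,\theta,$$

and substituting this in (3) gives $\theta_o$. Split the configuration $\omega$ of the theorem into the pieces

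$$
\pi'_v=\begin{cases}
\{e_v\}&\text{if $v\neq o$ and } e_v\in\omega_0,\\
\gamma(v)&\text{if } v\in U,\\
\varnothing&\text{otherwise.}
\end{cases}
$$

Then $\omega=\bigcup_v\pi'_v$, and by (2) and (3) each $\pi'_v$ has the same law as $\pi_v$. Apply the sweep to $(\pi'_v)$.

*Its output is $\omega$.* If $\pi'_v$ is discarded, then $v$ lies on a kept ray $\gamma(u)$ with $u\ne v$. This ray contains both $e_v$ and $\gamma(v)$, so it contains $\pi'_v$.

*Its output has the law of $\mathcal F$.* Attach to each vertex $w$ the variables $\mathbf 1\{w\in\eta\}$, $s(w)$ and, if $w\ne o$, $\mathbf 1\{e_w\in\omega_0\}$. All these variables are independent. To find a kept piece, the sweep reads only the variables at the vertices which that piece occupies. If $v$ is unoccupied at its turn, then by $(*)$ no variable in $T_v$ has been read, and these variables determine $\pi'_v$. So, conditionally on the pieces kept so far, the piece kept at $v$ has the law of $\pi_v$. The same is true in the sweep that defines $\mathcal F$, because the walks are independent. By induction along the list, the two sequences of kept pieces have the same law, and so do their unions.

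Thus $\omega$ has law $\mathbb W_\beta$. This completes the proof of Theorem 1. ∎

## 5. A by-product: arbitrary trees

The $\lambda$-biased walk on a rooted tree steps to the parent with relative weight $\lambda$ and to each child with relative weight $1$. Let $p_c(T)$ be the threshold for Bernoulli bond percolation on $T$. Lyons [6] proved that, on every infinite locally finite tree, this walk is recurrent for $\lambda>1/p_c(T)$ and transient for $\lambda<1/p_c(T)$. We use his theorem only for the last sentence of the following statement.

**Corollary 4.** *On every infinite locally finite tree, the wired limit $\mathbb W_\beta$ exists and does not depend on the exhaustion. If the $(1/p)$-biased walk is recurrent, then $\mathbb W_\beta=\mathbb P_p$. If it is transient, then $o$ lies in an infinite cluster with positive probability. In particular, all clusters are almost surely finite when $p<p_c(T)$, and an infinite cluster has positive probability when $p>p_c(T)$.*

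*Proof.* The first assertion follows from Propositions 2 and 3. Away from $o$, our walk is the biased walk with $\lambda=(1+\beta)/\beta=1/p$.

If the biased walk is recurrent, then every $X^v$ reaches $v^-$. For $v=o$, this holds because the walk keeps returning to $o$ until it jumps. So there are no rays, and the proof of Theorem 1(2) applies.

If it is transient, then with positive probability $X^o$ steps to a child and never returns. In that case $\pi_o$ is a ray, and the sweep always keeps $\pi_o$.

The last sentence now follows from Lyons's theorem. ∎
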